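\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\ct}{\tilde c}
\newcommand{\nt}{\tilde\nu}
\newcommand{\at}{\tilde a}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Large-amplitude viscous shocks under general periodic perturbations for the 1-d isentropic Navier--Stokes equations}
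\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Yuan proved that a viscous shock of any strength for the 1-d isentropic Navier--Stokes equations is stable under small periodic perturbations which have zero average and satisfy a zero-mass type condition. They asked whether the second condition can be dropped. We remove both conditions. The localized part of the perturbation need only be small in $H^1$, with no integrability. The solution converges uniformly to the large shock, with a shift whose speed tends to zero, superposed with the weak wave of the other family that the averages determine. If the averages vanish and the localized part has a small mass and a small anti-derivative, the shift converges to an explicit constant. The proof rests on an energy estimate for two fluxes that vanish on every translate of the shock profile.
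\end{abstract}

\tableofcontents

\section{Introduction}

Consider the isentropic Navier--Stokes equations on the line, written in the Lagrangian mass variable:
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\big(\nu(v)u_x\big)_x,\qquad \nu(v):=\frac{\mu(v)}{v}.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$. The pressure and the viscosity are smooth functions on $(0,\infty)$ with $p'<0<p''$ and $\mu>0$. We put
\[
c(v):=\sqrt{-p'(v)},\qquad \sigma(v):=\int_1^v\nu(y)\,dy .
\]
Fix two states joined by a 2-shock of arbitrary strength and speed $\bar s$:
\[
0<\bar v_l<\bar v_r,\qquad \bar s=\Big(\frac{p(\bar v_l)-p(\bar v_r)}{\bar v_r-\bar v_l}\Big)^{1/2},\qquad \bar u_r-\bar u_l=-\bar s(\bar v_r-\bar v_l).
\]
A 1-shock reduces to this case by $(x,u)\mapsto(-x,-u)$. The viscous shock $(v^S,u^S)(x-\bar st)$ is determined by
\begin{equation}\label{profile}
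\bar s\,\nu(v^S)(v^S)'=p(\bar v_l)-p(v^S)-\bar s^2(v^S-\bar v_l),\qquad u^S=\bar u_l-\bar s(v^S-\bar v_l),
\end{equation}
and $v^S(0)=(\bar v_l+\bar v_r)/2$. The right side of the differential equation equals $\frac12p''(y)(v^S-\bar v_l)(\bar v_r-v^S)$ for some $y\in[\bar v_l,\bar v_r]$. Hence $v^S$ increases, reaches its limits exponentially fast, and satisfies $|(v^S)''|\le C(v^S)'$. Also $c(\bar v_r)<\bar s<c(\bar v_l)$.

Let $\chi$ be a smooth nondecreasing function with $\chi=0$ for $x\le-1$ and $\chi=1$ for $x\ge1$. We study \eqref{NS} with the data
\begin{equation}\label{data}
(v,u)(\cdot,0)=(v_0,u_0)=(v^S,u^S)+(1-\chi)z_{0l}+\chi z_{0r}+z_0 .
\end{equation}
Here $z_{0l}=(\phi_{0l},\psi_{0l})$ and $z_{0r}=(\phi_{0r},\psi_{0r})$ are periodic with given periods $\pi_l$ and $\pi_r$, and $z_0\in H^1(\R)$. The size of the perturbation is
\begin{equation}\label{eps}
\e:=\norm{z_{0l}}_{H^1(0,\pi_l)}+\norm{z_{0r}}_{H^1(0,\pi_r)}+\norm{z_0}_{H^1(\R)}.
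\end{equation}

For localized perturbations, stability of weak shocks goes back to Matsumura--Nishihara \cite{MN85} and Goodman \cite{Go}, who worked with anti-derivatives and therefore assumed zero mass. Nonzero mass was treated by means of diffusion waves in \cite{Liu,SX,LZ}. For large shocks, Mascia--Zumbrun \cite{MZ} showed that spectral stability implies nonlinear stability under small perturbations in $L^1\cap H^3$. Energy proofs for large shocks, under the zero-mass condition, are given in \cite{MW,VY} and, for general $p$ and $\mu$, by He--Huang \cite{HH}. The last two papers use the effective velocity $h=u-\sigma(v)_x$. Two large shocks that start far apart are considered in \cite{Ch}.

Perturbations that lie only in $H^1$ became accessible through the $a$-contraction method of Kang--Vasseur \cite{KV}. It gives the stability of a shock combined with a rarefaction wave \cite{KVW} or with a second shock \cite{HKK}, and it extends to general systems \cite{KMV} and to large perturbations \cite{ZZ}. In all these works the shocks are weak. Large shocks have been reached for some scalar laws \cite{VWZ}, but the contraction property can fail for large viscous shocks \cite{BC}.

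Periodic perturbations of scalar viscous shocks were studied by Xin--Yuan--Yuan \cite{XYY}. The work closest to ours is that of Huang--Yuan \cite{HY}. They proved that $(v^S,u^S)$ is stable under small data of the form \eqref{data} provided that
\begin{itemize}
\item[(H1)] $z_{0l}$ and $z_{0r}$ have zero average;
\item[(H2)] the localized part has an anti-derivative which is small in $H^2$;
\item[(H3)] a scalar identity, their zero-mass type condition, holds.
\end{itemize}
They posed the removal of (H3) as a problem. A condition of this type is also assumed in the extension to non-convex stress laws \cite{MY}. It is not needed in \cite{YY}, which concerns two weak shocks of the full Navier--Stokes equations.

In this paper we remove (H1), (H2) and (H3) together: smallness of \eqref{eps} suffices (Theorem \ref{Thm1}). To our knowledge, two special cases without oscillation are already new. One is the $H^1$ stability of a shock of arbitrary strength. The other is the stability of such a shock combined with a weak rarefaction wave. If (H1) and a form of (H2) are kept, we prove that the shock settles at an explicit position (Theorem \ref{Thm2}). This contains the stability theorem of \cite{HY} and solves the problem posed there.

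The main idea is as follows. For any solution of \eqref{NS}, the fluxes in the frame of the shock,
\[
\mathcal A=\bar s(v-\bar v_l)+u-\bar u_l,\qquad \mathcal B=\bar s(h-\bar u_l)-p(v)+p(\bar v_l),
\]
satisfy
\begin{equation}\label{exact}
\mathcal A_t=\mathcal B_x+\big(\nu(v)\mathcal A_x\big)_x,\qquad \mathcal B_t=c(v)^2\mathcal A_x .
\end{equation}
They vanish on every translate of the profile. Linearized at the profile, \eqref{exact} is the system solved by the anti-derivatives in \cite{VY,HH}, so the compressibility of the shock has a favorable sign whatever its strength. Unlike anti-derivatives, the fluxes belong to $L^2$ as soon as the perturbation belongs to $H^1$. The resulting energy identity contains cubic terms that the dissipation does not control, but we show that each of them is a total derivative up to harmless errors.

Several ingredients come from earlier work. That fluxes can replace integrated variables is known in the computation of Evans functions \cite{BHLZ}. The multipliers for the large shock are those of \cite{VY,HH}. The weight, the shift and the Poincar\'e inequality used for the weak wave follow \cite{KV,KVW}, and the smooth rarefaction wave is that of \cite{MN86}. In Section \ref{S4} we use a diffusion wave as in \cite{Liu} and a heat-kernel weight in the spirit of \cite{HLM}.

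Section \ref{S2} contains the ansatz and the two theorems, which are proved in Sections \ref{S3} and \ref{S4}. Two computational lemmas are postponed to Section \ref{S5}, and the decay of periodic solutions to the appendix.

\section{Ansatz and Main Results}\label{S2}

We write $\norm{\cdot}$ and $\norm{\cdot}_1$ for the norms of $L^2(\R)$ and $H^1(\R)$. An integral without limits is taken over $x\in\R$. The positive constants $C,\kappa,\alpha$ may change from line to line and depend only on $p,\mu,\chi,\pi_l,\pi_r$ and the fixed shock. The notation $f\lesssim g$ means $f\le Cg$.

Let $(v_-,u_-)$ and $(v_+,u_+)$ be the averages of $(\bar v_l,\bar u_l)+z_{0l}$ and $(\bar v_r,\bar u_r)+z_{0r}$.

\begin{Lem}\label{Lper}
For small $\e$, the solutions of \eqref{NS} with these two periodic data are global. They have the form $(v_\pm+\phi_\pm,u_\pm+\psi_\pm)$, where $(\phi_\pm,\psi_\pm)$ has zero average and, with norms over one period,
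\[
\sup_{t\ge0}e^{\alpha t}\norm{(\phi_\pm,\psi_\pm)}_{H^1}+\Big(\int_0^\infty e^{2\alpha t}\norm{\p_x^2\psi_\pm}_{L^2}^2\,dt\Big)^{1/2}\lesssim\e .
\]
\end{Lem}

This is an $H^1$ version of \cite[Lemma 2.1]{HY}; see the appendix. For any pair of functions $F_\pm$ we set
\[
F^\sharp:=(1-\chi)F_-+\chi F_+ .
\]

We next solve the inviscid Riemann problem for $(v_\pm,u_\pm)$. The 1-wave curve issuing from $(v_-,u_-)$ is a $C^1$ graph over $v$ with positive slope. The left states of the 2-shocks ending at $(v_+,u_+)$ form the graph $u=u_++\sqrt{(p(v)-p(v_+))(v_+-v)}$, $v<v_+$, which has negative slope. For small $\e$ the two curves meet at one point $(v_m,u_m)$, within $O(\e)$ of $(\bar v_l,\bar u_l)$. So the solution consists of a 1-wave of strength
\[
d:=|v_m-v_-|\lesssim\e
\]
and a 2-shock from $(v_m,u_m)$ to $(v_+,u_+)$, whose speed we call $s$. Put $c_m=c(v_m)$, so that $c_m-s\ge\kappa$. Let $(V,U)$ be the profile of this 2-shock, normalized as above. Then
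\begin{equation}\label{G}
s\nu(V)V'=G(V):=p(v_m)-p(V)-s^2(V-v_m),\qquad U'=-sV'.
\end{equation}
Let $(v^1,u^1)(x,t)$ denote the viscous 1-shock from $(v_-,u_-)$ to $(v_m,u_m)$ if $v_m<v_-$ (Case S), the centered 1-rarefaction wave if $v_m>v_-$ (Case R), and the constant $(v_m,u_m)$ if $d=0$.

\medskip
\textbf{Ansatz.} Let $X(t)$ and $Y(t)$ be shifts, to be chosen in \eqref{shifts}, with
\[
X(0)=0,\qquad Y(0)=-L,\qquad L:=d^{-3/2}.
\]
From now on $V,U$ and their derivatives are evaluated at $x-st-X(t)$.

In Case S, let $(V_1,U_1)=(v^1,u^1)(x-Y(t),t)$, where $v^1(0,0)=(v_-+v_m)/2$, and let $-c_1$ be the speed of this shock. In Case R, take $Y\equiv-L$ and let $\ell$ solve
\[
\ell_t+\ell\ell_x=0,\qquad \ell(x,0)=-\frac{c(v_-)+c_m}{2}+\frac{c(v_-)-c_m}{2}\tanh(d\,x).
\]
Then define $c_1=c(V_1)=-\ell(x+L,t)$ and $U_1=u_m+\int_{v_m}^{V_1}c(y)\,dy$. This pair solves the Euler equations, and its difference from $(v^1,u^1)$ tends to zero uniformly as $t\to\infty$ \cite{MN86}.

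The ansatz is $(\vt,\ut)+(\phi^\sharp,\psi^\sharp)$, where
\[
(\vt,\ut):=(V,U)+(V_1,U_1)-(v_m,u_m).
\]
We also put
\[
\rho_1:=|V_{1x}|,\qquad\rho_2:=V',\qquad\rho:=\rho_1+\rho_2,\qquad \I:=e^{-\kappa d(|x|+L+t)},
\]
and $r:=(\nu(V_1)U_{1x})_x$ in Case R, $r:=0$ otherwise. If $d=0$, we take $(V_1,U_1)=(v_m,u_m)$ and $Y=\I=0$.

\begin{Lem}\label{Lwave}
Let $d>0$ be small and $|X'|,|Y'|\le s/4$. Then the following hold.
\begin{itemize}
\item[(i)] $U_{1x}=c_1V_{1x}$ and $\p_t(V_1,U_1)=(c_1-Y')\p_x(V_1,U_1)$, with $c_1=c_m+O(d)$. Moreover $\int\rho_1=d$, $\rho_1\lesssim d^2$ and $|V_{1xx}|+|U_{1xx}|\lesssim d\rho_1$.
\item[(ii)] $|V_1-v_m|+\rho_1\lesssim\I$ for $x\ge-L/2$, and $|V-v_m|+\rho_2\lesssim\I$ for $x\le-L/2$. Also $\norm{\I}_{L^1}+\norm{\I}_{L^\infty}\lesssim d^3e^{-\kappa dt}$.
\item[(iii)] $\int_0^\infty\norm{r}_{L^1}^{4/3}dt\lesssim d^{2/3}$ and $\int_0^\infty\norm{r}^2dt\lesssim d^3$.
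\end{itemize}
\end{Lem}

We can now state the main result.

\begin{Thm}\label{Thm1}
There is $\e_0>0$ with the following property. If $\e\le\e_0$, then \eqref{NS}, \eqref{data} has a unique global solution, and there are $C^1$ shifts $X,Y$ such that
\[
w=(\phi,\psi):=(v,u)-(\vt,\ut)-(\phi^\sharp,\psi^\sharp)
\]
satisfies $w\in C([0,\infty);H^1)$, $\phi_x\in L^2(0,\infty;L^2)$ and $\psi_x\in L^2(0,\infty;H^1)$. The quantity $\sup_t\norm{w(t)}_1$ tends to zero with $\e$. As $t\to\infty$, we have $X'(t)\to0$, $Y'(t)\to0$ and
\begin{equation}\label{limit}
\sup_{x\in\R}\big|(v,u)(x,t)-(V,U)(x-st-X(t))-(v^1,u^1)(x-Y(t),t)+(v_m,u_m)\big|\to0 .
\end{equation}
\end{Thm}

To locate the shock we need potentials for the periodic solutions. Set
\[
p_\pm:=p(v_\pm+\phi_\pm)-p(v_\pm),\qquad\sigma_\pm:=\sigma(v_\pm+\phi_\pm)-\sigma(v_\pm),
\]
\[
P_\pm:=-\int_t^\infty\psi_\pm\,d\tau,\qquad Q_\pm:=\int_t^\infty p_\pm\,d\tau,\qquad\Psi_\pm:=Q_\pm+\sigma_\pm .
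\]
These functions are $O(\e e^{-\alpha t})$ in $H^1$ over one period. Since \eqref{NS} gives $h_t=-p(v)_x$, they satisfy
\begin{equation}\label{pot}
\p_x(P_\pm,\Psi_\pm)=(\phi_\pm,\psi_\pm),\qquad\p_t(P_\pm,Q_\pm)=(\psi_\pm,-p_\pm).
\end{equation}
Suppose that $z_{0l},z_{0r}$ have zero average and that
\begin{equation}\label{anti}
z_0=\p_xZ_0+m_0\chi'\qquad\text{with } Z_0\in L^2(\R;\R^2),\quad m_0\in\R^2 .
\end{equation}
This holds, for example, if $(1+|x|)^{1/2}z_0\in L^1$. Define
\begin{equation}\label{mass}
\begin{aligned}
m_v&:=\int_{-\infty}^0(v_0-v^S-\phi_{0l})\,dx+\int_0^\infty(v_0-v^S-\phi_{0r})\,dx+(P_--P_+)(0,0),\\
m_u&:=\int_{-\infty}^0(u_0-u^S-\psi_{0l})\,dx+\int_0^\infty(u_0-u^S-\psi_{0r})\,dx+(\Psi_--\Psi_+)(0,0).
\end{aligned}
\end{equation}

\begin{Thm}\label{Thm2}
Assume that $z_{0l},z_{0r}$ have zero average and that \eqref{anti} holds. If $\e_1:=\e+\norm{Z_0}+|m_0|$ is small enough, then
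\[
\norm{(v,u)(\cdot,t)-(v^S,u^S)(\cdot-\bar st-X_\infty)}_{L^\infty}\lesssim\e_1^{1/2}(1+t)^{-1/16},\qquad
X_\infty=\frac{m_u-c(\bar v_l)\,m_v}{(\bar s+c(\bar v_l))(\bar v_r-\bar v_l)} .
\]
\end{Thm}

\begin{Rem}
The average of $P_\pm(\cdot,0)$ is zero, and that of $\Psi_\pm(\cdot,0)$ is the average of $\sigma_\pm(\cdot,0)+\int_0^\infty p_\pm\,dt$. Using this and \eqref{pot} to evaluate \eqref{mass}, one sees that condition (H3) of \cite{HY} is exactly
\[
\bar sm_v+m_u=0 .
\]
In that case $X_\infty=-m_v/(\bar v_r-\bar v_l)$, which is the shift found there. After a translation, the data of \cite{HY} satisfy the hypotheses of Theorem \ref{Thm2}.
\end{Rem}

\begin{Rem}
The threshold $\e_0$ depends on the shock, but the shock is arbitrary. In Theorem \ref{Thm1} the masses need not exist, and we do not claim that $X(t)$ converges. We have not tried to optimize the exponent $1/16$.
\end{Rem}

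\section{Proof of Theorem \ref{Thm1}}\label{S3}

Write $\ct=c(\vt)$, $\nt=\nu(\vt)$, $\nt'=\nu'(\vt)$, and put
\[
A:=s\phi+\psi,\qquad b:=\frac{p''(v_m)}{2c_m}.
\]
The shifts are defined by
\begin{equation}\label{shifts}
X'=-\int\phi\rho_2,\qquad Y'=\frac{b}{s+c_m}\,\bar A\quad\text{in Case S, where }\bar A:=\frac1d\int A\rho_1 .
\end{equation}
In the other cases $Y'=0$. For a given solution $(v,u)$, these are ordinary differential equations whose right sides are bounded, continuous in $t$ and locally Lipschitz in $(X,Y)$. So they have a unique $C^1$ solution.

With $(S_1,S_2):=X'(V',U')+Y'(V_{1x},U_{1x})$, we have $\vt_t=\ut_x-S_1$ and
\begin{equation}\label{pert}
\begin{aligned}
\phi_t&=\psi_x+S_1+e_1,\\
\psi_t&=\big(\ct^2\phi+\nt\psi_x+\nt'\ut_x\phi+N\big)_x+S_2+e_2 .
\end{aligned}
\end{equation}
Here $e_1,e_2$ are the errors of the ansatz, written out in Section \ref{S5}, and
\[
N:=-\big[p(\vt+\phi)-p(\vt)-p'(\vt)\phi\big]+\big[\nu(\vt+\phi)-\nt\big]\psi_x+\big[\nu(\vt+\phi)-\nt-\nt'\phi\big]\ut_x .
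\]
We consider a solution with $w\in C([0,T];H^1)$ and $\psi\in L^2(0,T;H^2)$, such that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\norm{w(t)}_1\le\delta .
\end{equation}
By \eqref{pert}, $\phi_t\in L^2(0,T;H^1)$ and $\psi_t\in L^2(0,T;L^2)$, which justifies the identities below. Put
\[
M:=\int\rho|w|^2,\qquad D:=\norm{\phi_x}^2+\norm{\psi_x}_1^2 .
\]
From \eqref{shifts} and the Cauchy--Schwarz inequality,
\begin{equation}\label{XY}
|X'|+|Y'|\lesssim\norm{w}_{L^\infty}\lesssim\delta,\qquad |X'|^2+d|Y'|^2\lesssim M .
\end{equation}
In particular, Lemma \ref{Lwave} applies when $\delta$ is small. The first two $x$-derivatives of $\vt$ and $\ut$ are $O(\rho)$. Hence, for $i=1,2$,
\begin{equation}\label{S}
|S_i|+|S_{ix}|\lesssim\delta\rho,\qquad\norm{S_i}_1^2+\int(|S_i|+|S_{ix}|)|w|\lesssim M .
\end{equation}

\begin{Lem}\label{Lerr}
Let $\e,\delta$ be small and assume \eqref{apriori}. Then
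\[
\norm{e_1}_1+\norm{e_2-r}\le k(t)+C\e e^{-\alpha t}\norm{\psi_{xx}},
\]
where $\norm{k}_{L^1(t_0,\infty)}+\norm{k}_{L^2(t_0,\infty)}\lesssim\e e^{-\alpha t_0}+d$ for every $t_0\ge0$.
\end{Lem}

\begin{Prop}[A priori estimates]\label{Prop}
There are $\delta,\e_0>0$, independent of $T$, such that \eqref{apriori} and $\e\le\e_0$ imply, for $0\le t_0\le t_1\le T$,
\begin{equation}\label{main}
\N:=\sup_{t_0\le t\le t_1}\norm{w(t)}_1^2+\int_{t_0}^{t_1}(M+D)\,dt\lesssim\norm{w(t_0)}_1^2+\beta,
\qquad\beta:=\e e^{-\alpha t_0}+d^{1/2}.
\end{equation}
\end{Prop}

\subsection{Proof of Proposition \ref{Prop}}

Fix $t_0,t_1$ and put $\eta:=\delta+\e^{1/2}$. A function $\E(t)$ is called \emph{negligible} if
\[
\Big|\int_{t_0}^t\E\,d\tau\Big|\lesssim\eta\N+\beta\qquad\text{for all }t\in[t_0,t_1].
\]
The letter $\E$ stands for any such function. Terms of size $O((\delta+d)(M+D))$ or $O(d^2e^{-\kappa dt})$ are negligible.

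A coefficient $K(x,t)$ is called \emph{admissible} if $|K|\lesssim1$ and $|K_x|+|K_t|\lesssim\rho$. Smooth functions of $V$ and $V_1$ are admissible.

\begin{Lem}\label{Lneg}
The following integrals are negligible.
\begin{itemize}
\item[(a)] $\int|Z|\,(|e_1|+|e_{1x}|+|e_2|+\I)$, if $|Z|\lesssim|w|+|w_x|+|\psi_{xx}|$.
\item[(b)] $\int Kf_1f_2\,\p_xf_3$, if $K$ is admissible and $f_1,f_2,f_3\in\{\phi,\psi\}$.
\item[(c)] $\int(K_1\phi+K_2\psi+Z)N_x$, if $K_1,K_2$ are admissible and $|Z|\lesssim\rho|w|+|w_x|+|\psi_{xx}|$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) We have $\norm{Z}\lesssim\norm{w}+D^{1/2}$. By Lemmas \ref{Lerr} and \ref{Lwave}(ii), all the terms except $r$ contribute at most $C\beta\N^{1/2}+C\e\N$ after integration in time, and $\N^{1/2}\le1+\N$. For $r$ we use Lemma \ref{Lwave}(iii) together with
\[
\int|rw|\lesssim\delta^{1/2}D^{1/4}\norm{r}_{L^1}\lesssim\delta^2D+\norm{r}_{L^1}^{4/3},\qquad
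\int|r|(|w_x|+|\psi_{xx}|)\lesssim\norm{r}D^{1/2}.
\]

(b) The Sobolev inequality gives $\norm{|w|^3}\lesssim\norm{w}^2\norm{w_x}\le\delta^2D^{1/2}$. Write $N=-\frac12p''(\vt)\phi^2+N_1$. Then
\begin{gather*}
|N_1|\lesssim|\phi|^3+|\phi\psi_x|+\rho\phi^2,\\
|N_x|\lesssim|\phi|(|w_x|+|\psi_{xx}|)+|\phi_x\psi_x|+\rho\phi^2 .
\end{gather*}
Since $\norm{\psi_x}_{L^\infty}\lesssim D^{1/2}$, it follows that
\begin{equation}\label{Nest}
\norm{N_1}+\norm{N_x}\lesssim\delta(M+D)^{1/2}.
\end{equation}
An integration by parts costs $\int|K_x||w|^3\lesssim\delta M$. It therefore suffices to treat $\int K\phi^2\psi_x$ and $\int K\psi^2\phi_x$. The first equation of \eqref{pert} gives
\[
\int K\phi^2\psi_x=\frac13\frac{d}{dt}\int K\phi^3-\frac13\int K_t\phi^3-\int K\phi^2(S_1+e_1).
\]
The first term is negligible because $|\int K\phi^3|\lesssim\delta\N$. The others are negligible by \eqref{S} and (a). With the admissible coefficient $\hat K=K/\ct^2$, the second equation gives
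\begin{align*}
\int K\psi^2\phi_x={}&\frac13\frac{d}{dt}\int\hat K\psi^3-\frac13\int\hat K_t\psi^3-\int\hat K\psi^2\big((\ct^2)_x\phi+S_2+e_2\big)\\
&+\int(\hat K\psi^2)_x\big(\nt\psi_x+\nt'\ut_x\phi+N\big).
\end{align*}
The first line is negligible for the same reasons. The second line is $O(\delta(M+D))$, by \eqref{Nest} and $\int\phi^2|\psi\psi_x|\le\norm{|w|^3}D^{1/2}$.

(c) By \eqref{Nest}, $\int ZN_x=O(\delta(M+D))$. For $f\in\{\phi,\psi\}$ and admissible $K$,
\[
\int KfN_x=-\int(Kf)_xN=\frac12\int Kp''(\vt)\phi^2f_x+O(\delta(M+D)),
\]
and (b) applies.
\end{proof}

The linearized effective velocity $\omega:=\psi-(\nt\phi)_x$ satisfies, by \eqref{pert} and $\vt_t=\ut_x-S_1$,
\begin{equation}\label{omega}
\omega_t=(\ct^2\phi)_x+S_2-(\nt S_1)_x+(\nt'S_1\phi)_x+N_x+e_2-(\nt e_1)_x .
\end{equation}
The usual energy estimates reduce the proposition to a bound for $M$.

\begin{Lem}\label{Lstd}
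We have $\N\lesssim\norm{w(t_0)}_1^2+\int_{t_0}^{t_1}M\,dt+\eta\N+\beta$.
\end{Lem}

\begin{proof}
Multiply the two equations of \eqref{pert} by $\ct^2\phi$ and $\psi$. By \eqref{S} and Lemma \ref{Lneg},
\[
\frac{d}{dt}\int(\ct^2\phi^2+\psi^2)+\kappa\norm{\psi_x}^2\le CM+\E .
\]
Next multiply the first equation by $\ct^2\phi$ and \eqref{omega} by $\omega$. Since $\int[\ct^2\phi\psi_x+\omega(\ct^2\phi)_x]=-\int(\nt\phi)_x(\ct^2\phi)_x$, we get
\[
\frac{d}{dt}\int(\ct^2\phi^2+\omega^2)+\kappa\norm{\phi_x}^2\le CM+\E .
\]
Finally, multiplying the second equation of \eqref{pert} by $-\psi_{xx}$ gives
\[
\frac{d}{dt}\norm{\psi_x}^2+\kappa\norm{\psi_{xx}}^2\le C(M+\norm{w_x}^2)+\E .
\]
Add the first two inequalities to a small multiple of the third and integrate. The lemma follows because $\norm{(\phi,\psi,\omega,\psi_x)}$ is comparable to $\norm{w}_1$.
\end{proof}

We come to the central estimate. The linearizations of the fluxes in \eqref{exact} are
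\[
A=s\phi+\psi,\qquad B:=s\omega+\ct^2\phi .
\]

\begin{Lem}\label{Lflux}
We have
\[
\int_{t_0}^{t_1}\Big(\norm{A_x}^2+\int\rho_2(A^2+B^2)+\int\rho_1|w|^2\Big)dt\lesssim\norm{w(t_0)}_1^2+\eta\N+\beta .
\]
\end{Lem}

\begin{proof}
\emph{Step 1: the equations.} Put $\Gamma:=s\vt_x+\ut_x$. The large shock cancels in this sum, so $\Gamma=(s+c_1)V_{1x}$. Likewise $sS_1+S_2=Y'\Gamma$. From \eqref{pert}, \eqref{omega} and
\[
B+\nt A_x=s\psi+\ct^2\phi+\nt\psi_x-s\nt'\vt_x\phi,
\]
we obtain
\begin{align}
A_t&=(B+\nt A_x+\nt'\Gamma\phi)_x+Y'\Gamma+N_x+e_2+se_1,\label{Aeq}\\
B_t&=\ct^2A_x-p''(\vt)\Gamma\phi+\big[sS_2+\ct^2S_1-s(\nt S_1)_x\big]+sN_x+f,\label{Beq}
\end{align}
where $f=p''(\vt)S_1\phi+s(\nt'S_1\phi)_x+se_2+\ct^2e_1-s(\nt e_1)_x$.

Differentiating \eqref{G} gives $sU'+c(V)^2V'-s(\nu(V)V')'=0$. Hence, by Lemma \ref{Lwave}, the bracket in \eqref{Beq} equals
\[
Y'c_m(s+c_m)V_{1x}+O(d|Y'|\rho_1+\I).
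\]

\emph{Step 2: the energy identity.} Let $a=c^{-2}$, so that $a'=p''/c^4>0$, and write $\at=a(\vt)$. We use the weight
\[
\Lambda:=1+\theta(V-v_m)+\lambda|V_1-v_m|\ge1 .
\]
The constants $\theta\in(0,1)$ and $\lambda>1$ are fixed in Steps 3 and 4, before $\delta$ and $\e_0$. Only the negligible terms have constants that depend on them. The weight is admissible, and
\[
\Lambda_x=\theta\rho_2-\lambda\rho_1,\qquad\Lambda_t=-\theta(s+X')\rho_2-\lambda(c_1-Y')\rho_1,\qquad
\vt_t=-(s+X')\rho_2+(c_1-Y')V_{1x}.
\]
Multiply \eqref{Aeq} by $\Lambda A$ and \eqref{Beq} by $\Lambda\at B$, and integrate. The following contributions are negligible:
\begin{itemize}
\item those of $N_x,e_1,e_2,f$ and $\I$, by Lemma \ref{Lneg} and \eqref{S};
\item those of $X'$ and $Y'$ in $\Lambda_t$ and $\vt_t$, which are $O(\delta(M+D))$;
\item $\int(\Lambda A)_x\nt'\Gamma\phi$, $\lambda\int\rho_1\nt AA_x$ and $d|Y'|\int\rho_1|B|$, which are $O(d(M+D))$ by $\rho_1\lesssim d^2$ and \eqref{XY}.
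\end{itemize}
What remains is
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\int\Lambda(A^2+\at B^2)+\int\Lambda\nt A_x^2+J_2=J_1+\E,
\end{equation}
with
\begin{align*}
J_2={}&\int\rho_2\Big\{\frac s2\Lambda a'(\vt)B^2+\theta\Big[\frac s2(A^2+\at B^2)+AB+\nt AA_x\Big]\Big\},\\
J_1={}&-\lambda\int\rho_1\Big[\frac{c_1}2(A^2+\at B^2)-AB\Big]+\int\Lambda V_{1x}\Big[\frac{c_1}2a'(\vt)B^2-\at p''(\vt)(s+c_1)\phi B\Big]\\
&+Y'\int\Lambda V_{1x}\big[(s+c_1)A+\at c_m(s+c_m)B\big].
\end{align*}

\emph{Step 3: the large shock.} Young's inequality gives
\[
J_2\ge\frac{\theta s}4\int\rho_2A^2+(\kappa-C\theta)\int\rho_2B^2-C\theta\norm{A_x}^2 .
\]
We fix $\theta$ so small that
\begin{equation}\label{J2}
J_2\ge\kappa\int\rho_2(A^2+B^2)-\frac18\int\Lambda\nt A_x^2 .
\end{equation}
If $d=0$, then $J_1=0$ and the lemma follows.

\emph{Step 4: the weak wave.} Put $R:=(c_m-s)(c_m\phi-\psi)$. Then $|w|^2\lesssim A^2+R^2$, and
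\[
(s+c_m)\phi=A+\frac{R}{c_m-s},\qquad B=c_mA+R+(\ct^2-c_m^2)\phi-s(\nt\phi)_x .
\]
By Lemma \ref{Lwave},
\begin{gather*}
\rho_1\big(|\vt-v_m|+|\Lambda-1|+|c_1-c_m|\big)\lesssim d\rho_1+\I,\\
\int\rho_1|B-c_mA-R|^2\lesssim d^2(M+D)+\norm{\I}_{L^\infty}.
\end{gather*}
So in $J_1$ we may replace $\vt,c_1,\Lambda,B$ by $v_m,c_m,1,c_mA+R$, with a negligible error. In the last integral this uses $d|Y'|^2\lesssim M$.

After the replacement, the first bracket in $J_1$ is $R^2/(2c_m)$. The second is
\[
\frac{p''(v_m)}{2c_m^3}(c_mA+R)^2-\frac{p''(v_m)}{c_m^2}\Big(A+\frac R{c_m-s}\Big)(c_mA+R)=-bA^2+O(|AR|+R^2).
\]
The third is $(s+c_m)(2A+R/c_m)$. Let $M_A=\int\rho_1A^2$ and $M_R=\int\rho_1R^2$. Then
\[
J_1\le-b\int V_{1x}A^2+2(s+c_m)Y'\int V_{1x}A+C(M_AM_R)^{1/2}+\Big(C-\frac\lambda{2c_m}\Big)M_R+\E .
\]
We fix $\lambda$ so large that the third and fourth terms add up to at most $\frac b4M_A-M_R$. In Case R we have $V_{1x}=\rho_1$ and $Y'=0$, so
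\begin{equation}\label{J1R}
J_1\le-\frac{3b}4M_A-M_R+\E .
\end{equation}
In Case S we have $V_{1x}=-\rho_1$, and \eqref{shifts} gives
\begin{equation}\label{J1S}
J_1\le\frac{5b}4M_A-2bd\bar A^2-M_R+\E .
\end{equation}

To absorb $M_A$ in Case S, we use the inequality of Kang--Vasseur \cite{KV}: whenever the right side is finite,
\begin{equation}\label{Poin}
\int_0^1F^2dy-\Big(\int_0^1F\,dy\Big)^2\le\frac12\int_0^1y(1-y)|F'|^2dy .
\end{equation}
Take $y=(v_--V_1)/d$, so that $y_x=\rho_1/d$. The profile equation, \eqref{weak} below, gives
\[
\nu(v_m)\,y_x=bd\,(1+O(d))\,y(1-y).
\]
Apply \eqref{Poin} to the function $A(\min\{x,-L/2\},t)$, regarded as a function of $y$. By Lemma \ref{Lwave}(ii), this truncation changes $M_A$ and $d\bar A^2$ by $O(\norm{\I}_{L^1})$. Also $\Lambda\nt\ge\nu(v_m)-Cd$ for $x\le-L/2$. Hence
\[
2b(M_A-d\bar A^2)\le(1+Cd)\,\nu(v_m)\int_{-\infty}^{-L/2}A_x^2\,dx+\E\le\int\Lambda\nt A_x^2+\E .
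\]
Inserting $3/4$ of this inequality in \eqref{J1S}, we find
\begin{equation}\label{J1}
J_1\le\frac34\int\Lambda\nt A_x^2-\frac b4M_A-M_R+\E .
\end{equation}
By \eqref{J1R}, this holds in Case R as well. Now insert \eqref{J2} and \eqref{J1} in \eqref{energy} and integrate in time. Since $\norm{(A,B)}\lesssim\norm{w}_1$, the lemma follows.
\end{proof}

It remains to recover $w$ from the fluxes near the large shock.

\begin{Lem}\label{Lrec}
We have $\int_{t_0}^{t_1}M\,dt\lesssim\norm{w(t_0)}_1^2+\eta\N+\beta$.
\end{Lem}

\begin{proof}
Let $\mathcal L\phi:=G'(V)\phi-s(\nu(V)\phi)_x$. Since $B-sA=(\ct^2-s^2)\phi-s(\nt\phi)_x$ and $G'=c^2-s^2$,
\begin{equation}\label{Lphi}
\int\rho_2|\mathcal L\phi|^2\lesssim\int\rho_2(A^2+B^2)+d^2(M+D).
\end{equation}
We claim that
\begin{equation}\label{Hardy}
\int\rho_2\phi^2\lesssim\int\rho_2|\mathcal L\phi|^2+\Big(\int\rho_2\phi\Big)^2 .
\end{equation}
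Write $\phi=V'\zeta(V)$, with $\zeta$ a function on $(v_m,v_+)$. By \eqref{G}, $\mathcal LV'=0$, and so $\mathcal L\phi=-G(V)V'\zeta'(V)$. Take $v=V$ as the variable of integration and recall that $V'$ is comparable to $G(V)$. The first two integrals in \eqref{Hardy} are then comparable to $\int G^2\zeta^2dv$ and $\int G^4|\zeta'|^2dv$, and $\int\rho_2\phi=\int V'\zeta\,dv$.

The function $G$ has simple zeros at the two endpoints. Let $\zeta_0$ be the value of $\zeta$ at the midpoint. On each half of the interval we apply Hardy's inequality
\[
\int_0^ly^2F^2dy\le\frac49\int_0^ly^4|F'|^2dy\qquad\text{if }F(l)=0 .
\]
This gives $\int G^2(\zeta-\zeta_0)^2dv\lesssim\int G^4|\zeta'|^2dv$. Finally,
\[
|\zeta_0|\lesssim\Big|\int V'\zeta\,dv\Big|+\Big(\int G^2(\zeta-\zeta_0)^2dv\Big)^{1/2},
\]
and \eqref{Hardy} follows.

The last term in \eqref{Hardy} is $|X'|^2$. Differentiating \eqref{shifts} and using \eqref{pert}, we get
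\[
X''+\norm{V'}^2X'=-\int A_xV'-\int\big(X'\phi_x+Y'V_{1x}+e_1\big)V' .
\]
Multiplication by $X'$ gives
\[
\frac{d}{dt}|X'|^2+\kappa|X'|^2\le C\norm{A_x}^2+\E .
\]
By Lemma \ref{Lflux}, $\int_{t_0}^{t_1}|X'|^2dt$ obeys the bound in the statement. By \eqref{Lphi} and \eqref{Hardy}, so does $\int_{t_0}^{t_1}\int\rho_2\phi^2$. The remaining parts of $M$ are controlled by Lemma \ref{Lflux}, because $\psi=A-s\phi$.
\end{proof}

Lemmas \ref{Lstd} and \ref{Lrec} give $\N\lesssim\norm{w(t_0)}_1^2+\eta\N+\beta$. For small $\delta$ and $\e_0$ this is \eqref{main}. \qed

\subsection{Global existence and large-time behavior}

At $t=0$, the first component of $w-z_0$ equals
\[
\big[v^S-(1-\chi)\bar v_l-\chi\bar v_r\big]-\big[V-(1-\chi)v_m-\chi v_+\big]-\big[V_1-(1-\chi)v_--\chi v_m\big].
\]
The difference of the first two brackets tends to zero in $H^1$ as $\e\to0$, because the profiles depend continuously on their end states and have uniformly exponential tails. The third bracket has $H^1$ norm $O(dL^{1/2})=O(d^{1/4})$. The second component is treated in the same way. Thus $\norm{w(0)}_1\to0$ as $\e\to0$.

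The usual contraction argument, applied to \eqref{pert} with frozen shifts, gives local existence and uniqueness, with a lifespan controlled by $\norm{w}_1$. Reduce $\e_0$ so that the bound \eqref{main} with $t_0=0$ gives $\N\le\delta^2/4$. By continuation, the solution is global and \eqref{main} holds with $t_1=\infty$. In particular, $\sup_t\norm{w}_1\to0$ as $\e\to0$.

By \eqref{pert}, \eqref{S}, \eqref{Nest} and Lemmas \ref{Lwave} and \ref{Lerr}, both $\norm{\phi_{xt}}$ and $\norm{\psi_t}$ lie in $L^2(0,\infty)$. Hence $\norm{w_x}^2$ and its derivative $2\int(\phi_x\phi_{xt}-\psi_{xx}\psi_t)$ are integrable in time, and so $\norm{w_x}\to0$. It follows that $\norm{w}_{L^\infty}\to0$, and $X',Y'\to0$ by \eqref{XY}. Together with Lemma \ref{Lper}, this proves \eqref{limit}. \qed

\section{Proof of Theorem \ref{Thm2}}\label{S4}

Now $d=0$, $s=\bar s$, the profile $(V,U)$ is $(v^S,u^S)$, and $w(0)=z_0$. By Proposition \ref{Prop},
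\begin{equation}\label{restart}
\sup_{t\ge t_0}\norm{w}_1^2+\int_{t_0}^\infty(M+D)\,dt\lesssim\norm{w(t_0)}_1^2+\e e^{-\alpha t_0}\lesssim\e .
\end{equation}
In this section $c,\nu_-,p''_-$ denote the values of $c,\nu,p''$ at $v_-=\bar v_l$. We write $O_2(F)$ for a function whose $L^2$ norm is at most $CF$. Let $H=U-\sigma(V)_x$, let $V_\infty,U_\infty,H_\infty$ be the profiles evaluated at $x-st-X_\infty$, and put
\[
\Delta(t):=|X(t)-X_\infty| .
\]

\subsection{The diffusion wave and the anti-derivatives}

Let $m:=(sm_v+m_u)/(s+c)$. Then $|m|+|X_\infty|\lesssim\e_1$, and
\begin{equation}\label{balance}
m_v=m-X_\infty(v_+-v_-),\qquad m_u=cm-X_\infty(u_+-u_-).
\end{equation}
The mass $m$ will be carried to the left by a Burgers wave $\Theta_x$. With $k_0=p''_-/(2c\nu_-)$, set
\[
\K:=\frac{1}{\sqrt{2\pi\nu_-(1+t)}}\,e^{-\frac{(x+ct)^2}{2\nu_-(1+t)}},\qquad
\Theta:=-\frac1{k_0}\log\Big(1+(e^{-k_0m}-1)\int_{-\infty}^x\K\,dy\Big).
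\]
Then $\int\Theta_x=m$, and the Cole--Hopf transformation gives
\[
\Theta_t-c\Theta_x=q:=\frac{\nu_-}2\Theta_{xx}-\frac{p''_-}{4c}\Theta_x^2 .
\]
From the explicit formula,
\begin{equation}\label{Theta}
|\p_x^j\Theta|\lesssim\e_1(1+t)^{-j/2}e^{-\frac{(x+ct)^2}{4\nu_-(1+t)}}\quad(j=1,2,3),\qquad\int\frac{q^2}{\K}\lesssim\frac{\e_1^2}{1+t}.
\end{equation}
The diffusion wave and the shock move apart:
\begin{equation}\label{apart}
\big(|V_\infty-v_-|+V_\infty'\big)\,e^{-\frac{(x+ct)^2}{4\nu_-(1+t)}}\lesssim e^{-\kappa(|x|+t)} .
\end{equation}

We compare $(v,h)$ with
\[
v^*:=V_\infty+(\Theta+P^\sharp)_x,\qquad h^*:=H_\infty+(c\Theta-\nu_-\Theta_x+Q^\sharp)_x .
\]
Let $(\Phi,W)(x,0)=\int_{-\infty}^x(v-v^*,h-h^*)(y,0)\,dy$, and extend these functions to $t>0$ by
\[
\Phi_t=u-U_\infty-(\Theta+P^\sharp)_t,\qquad W_t=p(V_\infty)-p(v)-(c\Theta-\nu_-\Theta_x+Q^\sharp)_t .
\]
Then $\Phi_x=v-v^*$ and $W_x=h-h^*$ for all $t$. By \eqref{pot},
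\begin{equation}\label{PhiW}
\Phi_t=W_x+\big(\sigma(v)-\sigma(v^*)\big)_x+g_1,\qquad W_t=-\big(p(v)-p(v^*)\big)+g_2,
\end{equation}
where
\begin{align*}
g_1&=-q+\big[\sigma(v^*)-\sigma(V_\infty)-\nu_-\Theta_x-\sigma^\sharp\big]_x+\chi'(\Psi_+-\Psi_-),\\
g_2&=-\big[p(v^*)-p(V_\infty)-p^\sharp\big]-c\Theta_t+\nu_-\Theta_{xt}.
\end{align*}

\begin{Lem}\label{Lanti}
We have $(\Phi,W)\in C([0,\infty);H^1)$ and $\norm{(\Phi,W)(0)}_1\lesssim\e_1$. Moreover,
\begin{align}
(g_1,g_2)&=(-q,\,cq)+O_2\big(\e_1(1+t)^{-5/4}\big),\label{g}\\
\Phi_x&=\phi+V-V_\infty-\Theta_x-\chi'(P_+-P_-),\label{Phix}\\
W_x&=\psi+H-H_\infty+O_2\big(\norm{\phi}_1+\e_1(1+t)^{-1/4}\big).\label{Wx}
\end{align}
\end{Lem}

\begin{proof}
Let $y(x)$ take values in a fixed compact subset of $(0,\infty)$, and suppose that $\norm{y-v_\pm}_{H^1(\R_\pm)}\lesssim(1+t)^{1/2}$. For $F\in\{p,\sigma\}$ we claim that
\begin{equation}\label{glue}
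\norm{F(y+\phi^\sharp)-F(y)-F^\sharp}_1\lesssim\e e^{-\alpha t}.
\end{equation}
Indeed, for $\pm x\ge1$ this function is $\phi_\pm(y-v_\pm)$ times a smooth function of $(y,\phi_\pm)$. For $|x|\le1$, each of its terms contains a factor $\phi_\pm$. So \eqref{glue} follows from Lemma \ref{Lper} and \eqref{uloc} below, after decreasing $\alpha$.

Identity \eqref{Phix} follows from the definitions. Next,
\[
h-H-Q^\sharp_x=\psi-\big[\sigma(V+\phi+\phi^\sharp)-\sigma(V)-\sigma^\sharp\big]_x-\chi'(\Psi_+-\Psi_-).
\]
Applying \eqref{glue} with $y=V+\phi$, and using \eqref{Theta}, we obtain \eqref{Wx}.

To prove \eqref{g}, apply \eqref{glue} with $y=V_\infty+\Theta_x$. This removes the periodic terms from $g_1,g_2$ at an exponentially small cost. By \eqref{apart}, $V_\infty$ may then be replaced by $v_-$ at a similar cost. Taylor's formula leaves
\begin{align*}
g_1&:\quad -q+O(|\Theta_x\Theta_{xx}|),\\
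g_2&:\quad -cq+c\nu_-\Theta_{xx}-\tfrac12p''_-\Theta_x^2+O(|\Theta_x|^3+|q_x|)=cq+O(|\Theta_x|^3+|q_x|).
\end{align*}
Now \eqref{g} follows from \eqref{Theta}.

Finally, consider $t=0$. An integration by parts in \eqref{mass} shows that
\[
(m_v,m_u)=m_0-\int\chi'\,(P_+-P_-,\Psi_+-\Psi_-)(x,0)\,dx .
\]
Therefore the pair $(v_0-v^*,\ u_0-U_\infty-c\Theta_x-\Psi^\sharp_x)$ is the sum of $\p_xZ_0$ and a function bounded by $C\e_1e^{-\kappa|x|}$. By \eqref{balance}, the latter has zero integral. So the anti-derivative of the pair is $O_2(\e_1)$. Its second component differs from $W(\cdot,0)$ by $\sigma(v_0)-\sigma(V_\infty)-\nu_-\Theta_x-\sigma^\sharp$, which is $O_2(\e_1)$ by \eqref{glue}. The bounds for the derivatives and the continuity in time follow from \eqref{PhiW}--\eqref{Wx}.
\end{proof}

\subsection{Convergence of the shift}

Let $\delta_1\in(0,1/2)$ be a small constant, and suppose that
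\begin{equation}\label{boot}
\norm{W}_{L^\infty}+\Delta\le\delta_1\qquad\text{on }[0,T].
\end{equation}
All the estimates below are for $t\le T$.

\emph{Step 1: energy estimate.} Put $a_\infty=c(V_\infty)^{-2}$, so that $\p_ta_\infty\le0$. For a small constant $\lambda_1\in(0,1)$, let
\[
\Lambda_1:=1+\lambda_1\int_x^\infty\K\,dy,\qquad\mathcal G:=\frac12\int\Lambda_1(\Phi^2+a_\infty W^2).
\]
Then $\p_x\Lambda_1=-\lambda_1\K$ and $\p_t\Lambda_1=-\lambda_1c\K+O(\lambda_1/(1+t))$. We have $\sigma(v)-\sigma(v^*)=\nu^*\Phi_x$ with $\kappa\le\nu^*\le C$, and
\[
p(v)-p(v^*)=-c(V_\infty)^2\Phi_x+O\big(\Phi_x^2+\e_1(1+t)^{-1/2}|\Phi_x|\big).
\]
Multiply \eqref{PhiW} by $\Lambda_1\Phi$ and $\Lambda_1a_\infty W$, and use \eqref{g}. In the terms that contain $\K$ or $q$, replace $a_\infty$ by $c^{-2}$ with the help of \eqref{apart}. We obtain
\begin{align*}
\mathcal G'&+\int\Lambda_1\nu^*\Phi_x^2+\frac{\lambda_1}{2c}\int\K(W-c\Phi)^2\le\frac1c\int\Lambda_1q\,(W-c\Phi)+\frac{C\lambda_1}{1+t}\,\mathcal G\\
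&+C\delta_1\norm{\Phi_x}^2+C(\lambda_1+\e_1)(1+t)^{-1/2}\mathcal G^{1/2}\norm{\Phi_x}+C\e_1(1+t)^{-5/4}\mathcal G^{1/2}.
\end{align*}
By Young's inequality and \eqref{Theta}, the integral containing $q$ is at most the last term on the left plus $C\e_1^2/(\lambda_1(1+t))$. Fix $\delta_1$ and $\lambda_1$ small. For small $\e_1$ we get
\[
\mathcal G'+\kappa\norm{\Phi_x}^2\le\frac{\mathcal G}{4(1+t)}+\frac{C\e_1^2}{1+t}.
\]
Gronwall's inequality gives
\begin{equation}\label{grow}
\norm{(\Phi,W)(t)}^2+\int_0^t\norm{\Phi_x}^2d\tau\lesssim\e_1^2(1+t)^{1/4}.
\end{equation}

\emph{Step 2: time integrals.} On the interval $|x-st|\le1$ we have $\rho_2\ge\kappa$, $|V-V_\infty|\ge\kappa\Delta$ and $|\Theta_x|\lesssim\e_1e^{-\kappa t}$. Hence \eqref{Phix} gives
\[
\Delta\lesssim\norm{\Phi_x}+M^{1/2}+\e_1e^{-\kappa t}.
\]
Differentiating \eqref{Phix} gives $\norm{\Phi_{xx}}\lesssim D^{1/2}+\Delta+\e_1(1+t)^{-3/4}$. Together with \eqref{restart} and \eqref{grow}, these bounds imply
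\begin{equation}\label{intD}
\int_0^t\big(\Delta^2+\norm{\Phi_x}_1^2\big)d\tau\lesssim\e_1(1+t)^{1/4}.
\end{equation}
Next, \eqref{PhiW} yields
\[
\frac{d}{dt}\int\Phi W_x=\int(\Phi_tW_x-W_t\Phi_x)\ge\frac12\norm{W_x}^2-C\norm{\Phi_x}_1^2-C\e_1^2(1+t)^{-3/2}.
\]
Since $\norm{W_x}\lesssim1$ by \eqref{Wx}, it follows from \eqref{grow} and \eqref{intD} that $\int_0^t\norm{W_x}^2d\tau\lesssim\e_1(1+t)^{1/4}$. Solving \eqref{Phix} and \eqref{Wx} for $\phi$ and $\psi$, and using \eqref{restart} for the derivatives, we conclude that
\begin{equation}\label{intw}
\int_0^t\norm{w}_1^2\,d\tau\lesssim\e_1(1+t)^{1/2}.
\end{equation}

\emph{Step 3: decay.} Let $t\ge2$. By \eqref{intw}, there is $t_0\in[t/4,t/2]$ with $\norm{w(t_0)}_1^2\lesssim\e_1t^{-1/2}$. Then \eqref{restart} and \eqref{XY} give
\begin{equation}\label{wdecay}
\norm{w(t)}_1^2+\int_{t/2}^t|X'|^2d\tau\lesssim\e_1(1+t)^{-1/2}.
\end{equation}
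Combining this with \eqref{intD}, we obtain
\begin{equation}\label{Xdecay}
\Delta(t)^2\le\frac2t\int_{t/2}^t\Delta^2d\tau+2\Big(\int_{t/2}^t\Delta^2d\tau\Big)^{1/2}\Big(\int_{t/2}^t|X'|^2d\tau\Big)^{1/2}\lesssim\e_1(1+t)^{-1/8}.
\end{equation}
For $t\le2$, the final bounds in \eqref{wdecay} and \eqref{Xdecay} follow directly from \eqref{restart}.

Since $\norm{H-H_\infty}_{L^1}\lesssim\Delta$, estimates \eqref{Wx}, \eqref{grow} and \eqref{wdecay} give
\[
\norm{W}_{L^\infty}^2\le2\int|WW_x|\lesssim\Delta\norm{W}_{L^\infty}+\e_1^{3/2}(1+t)^{-1/8}.
\]
Thus $\norm{W}_{L^\infty}+\Delta\lesssim\e_1^{1/2}$, which improves \eqref{boot} when $\e_1$ is small. Since \eqref{boot} holds strictly at $t=0$, it holds for all time by continuity. The theorem now follows from \eqref{wdecay}, \eqref{Xdecay} and Lemma \ref{Lper}. \qed

\section{Proof of Lemmas \ref{Lwave} and \ref{Lerr}}\label{S5}

\subsection{Proof of Lemma \ref{Lwave}}

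In Case S we have $U_{1x}=c_1V_{1x}$, and the profile equation reads
\begin{equation}\label{weak}
-c_1\nu(V_1)V_{1x}=p(v_m)-p(V_1)-c_1^2(V_1-v_m)=\tfrac12\big(p''(v_m)+O(d)\big)(V_1-v_m)(v_--V_1).
\end{equation}
The derivative of the middle expression with respect to $V_1$ is $O(d)$. This gives (i). It also gives $|V_1-v_m|+\rho_1\lesssim e^{-\kappa d(x+c_1t-Y)}$ to the right of the center of the wave.

In Case R, write $\ell_0=\ell(\cdot,0)$. Then $0<\ell_0'\lesssim d^2$ and $|\ell_0''|\le2d\ell_0'$. Along $x=x_0+t\ell_0(x_0)$,
\[
\ell_x=\frac{\ell_0'}{1+t\ell_0'},\qquad\ell_{xx}=\frac{\ell_0''}{(1+t\ell_0')^3}.
\]
Thus $\ell_x\lesssim\min\{d^2,t^{-1}\}$ and $|\ell_{xx}|\le2d\ell_x$, which gives (i). The function $\ell_x(\cdot,t)$ first increases and then decreases, so $\norm{\ell_{xx}}_{L^1}=2\sup_x\ell_x$. Hence
\[
\norm{r}_{L^1}\lesssim\min\{d^2,t^{-1}\},\qquad\norm{r}_{L^\infty}\lesssim d\min\{d^2,t^{-1}\},
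\]
and (iii) follows. Since $x_0\ge x+c_mt$, we also have $|V_1-v_m|+\rho_1\lesssim e^{-\kappa d(x+L+c_mt)}$.

For $x\ge-L/2$ we have $x+L\ge(|x|+L)/3$. In both cases this gives the first bound in (ii). For $x\le-L/2$ we have $x-st-X\le-(|x|+L)/3-st/2$, and the second bound follows from the exponential tail of $V$. The bound for $\I$ holds because $dL=d^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{Lerr}}

Let $\Sigma[v,u]:=-p(v)+\nu(v)u_x$ and $(\hat v,\hat u):=(\vt,\ut)+w$. Subtracting the equations of the waves from \eqref{NS} gives \eqref{pert} with
\[
e_1=\chi'(\psi_+-\psi_-),\qquad e_2=r+e_3+e_4,
\]
where
\[
e_3=\big(\Sigma[\vt,\ut]-\Sigma[V,U]-\Sigma[V_1,U_1]\big)_x,\qquad
e_4=\big(\Sigma[v,u]-\Sigma[\hat v,\hat u]\big)_x-\psi^\sharp_t .
\]
Lemma \ref{Lper} gives $\norm{e_1}_1\lesssim\e e^{-\alpha t}$. By Lemma \ref{Lwave},
\[
|e_3|\lesssim(|V-v_m|+\rho_2)(|V_1-v_m|+\rho_1)\lesssim\I .
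\]
For $\pm x\ge1$, the term $e_4$ is the $x$-derivative of
\begin{align*}
&-\big[p(\hat v+\phi_\pm)-p(\hat v)-p(v_\pm+\phi_\pm)\big]+\big[\nu(\hat v+\phi_\pm)-\nu(\hat v)\big]\hat u_x\\
&\qquad+\big[\nu(\hat v+\phi_\pm)-\nu(v_\pm+\phi_\pm)\big]\psi_{\pm,x}.
\end{align*}
Therefore
\begin{align*}
|e_4|\lesssim{}&|\hat v-v_\pm|\big(|\phi_{\pm,x}|+|\phi_{\pm,x}\psi_{\pm,x}|+|\psi_{\pm,xx}|\big)+|\hat v_x|\big(|\phi_\pm|+|\psi_{\pm,x}|\big)\\
&+|\phi_{\pm,x}\hat u_x|+|\phi_\pm|\big(|\hat v_x\hat u_x|+|\hat u_{xx}|\big).
\end{align*}
For $|x|\le1$ the same bound holds, summed over both signs, with $|\hat v-v_\pm|$ replaced by $1$ and with $|\phi_\pm|+|\psi_\pm|$ added to each periodic factor.

We have $\norm{\hat v-v_\pm}_{H^1(\R_\pm)}\lesssim(1+t)^{1/2}$, $\norm{\hat v_x}\lesssim1$ and $\norm{\hat u_x}_1\lesssim1+\norm{\psi_{xx}}$. Summing the Sobolev inequality over unit intervals gives
\begin{equation}\label{uloc}
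\norm{F_1F_2}\lesssim\norm{F_1}_1\,\sup_{n\in\mathbb Z}\norm{F_2}_{L^2(n,n+1)},
\end{equation}
and the same holds on half-lines. With norms of periodic functions taken over one period, we conclude that
\[
\norm{e_4}\lesssim(1+t)^{1/2}\sum_\pm\big(\norm{\phi_\pm}_{H^1}+\norm{\psi_\pm}_{H^2}\big)+\e e^{-\alpha t}\norm{\psi_{xx}} .
\]
The lemma follows from Lemmas \ref{Lper} and \ref{Lwave}(ii), after decreasing $\alpha$. \qed

\appendix
\section{Proof of Lemma \ref{Lper}}

We follow the appendix of \cite{HY}. Let $(v,u)=(\bar v+\phi,\bar u+\psi)$ be one of the two periodic solutions, where $(\bar v,\bar u)$ is its conserved average. All integrals and norms are over one period. As long as $\norm{(\phi,\psi)}_{H^1}$ is small,
\begin{align*}
&\frac{d}{dt}\int\Big(\frac{\psi^2}2+\int_{\bar v}^v\big(p(\bar v)-p(y)\big)\,dy\Big)=-\int\nu(v)\psi_x^2,\\
&\frac{d}{dt}\int\Big(\frac{|\sigma(v)_x|^2}2-\psi\,\sigma(v)_x\Big)=\int\nu(v)\psi_x^2-\int\nu(v)c(v)^2\phi_x^2,\\
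&\frac{d}{dt}\int\psi_x^2\le-\kappa\norm{\psi_{xx}}^2+C\norm{\phi_x}^2+C\norm{\phi_x}^2\norm{\psi_x}_{L^\infty}^2 .
\end{align*}
The last term is absorbed because $\norm{\psi_x}_{L^\infty}\lesssim\norm{\psi_{xx}}$. Add the three relations with weights $1,\tau,\tau^2$, where $\tau>0$ is small. This gives a functional $E$, comparable to $\norm{(\phi,\psi)}_{H^1}^2$, with
\[
E'+\kappa\big(\norm{\phi_x}^2+\norm{\psi_x}_{H^1}^2\big)\le0 .
\]
By Poincar\'e's inequality, $E'+2\alpha E+\kappa\norm{\psi_{xx}}^2\le0$ for smaller constants $\alpha,\kappa$. These constants are uniform for $\bar v$ near $\bar v_l$ or $\bar v_r$. Multiplying by $e^{2\alpha t}$ and integrating gives the stated bound, and global existence follows by continuation. \qed

\begin{thebibliography}{99}
\bibitem{BHLZ} B. Barker, J. Humpherys, G. Lyng and K. Zumbrun, \emph{Balanced flux formulations for multidimensional Evans-function computations for viscous shocks}, Quart. Appl. Math. 76 (2018).
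\bibitem{BC} P. Blochas and J. Cheng, \emph{Viscous destabilizations for large shocks of conservation laws}, preprint (2025).
\bibitem{Ch} L. Chang, \emph{Stability of a composite wave of two separate strong viscous shock waves for 1-D isentropic Navier--Stokes system}, arXiv:2109.02399.
\bibitem{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Ration. Mech. Anal. 95 (1986).
\bibitem{HKK} S. Han, M.-J. Kang and J. Kim, \emph{Large-time behavior of composite waves of viscous shocks for the barotropic Navier--Stokes equations}, SIAM J. Math. Anal. 55 (2023).
\bibitem{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, J. Differential Equations 269 (2020); arXiv:1910.08939.
\bibitem{HLM} F. Huang, J. Li and A. Matsumura, \emph{Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system}, Arch. Ration. Mech. Anal. 197 (2010).
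\bibitem{HY} F. Huang and Q. Yuan, \emph{Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier--Stokes equations}, Comm. Math. Phys. 387 (2021); arXiv:2012.13864.
\bibitem{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021), 585--638.
\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, \emph{Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations}, Adv. Math. 419 (2023), 108963.
\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, \emph{$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system}, arXiv:2611.01258.
\bibitem{Liu} T.-P. Liu, \emph{Nonlinear stability of shock waves for viscous conservation laws}, Mem. Amer. Math. Soc. 56 (1985).
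\bibitem{LZ} T.-P. Liu and Y. Zeng, \emph{Shock waves in conservation laws with physical viscosity}, Mem. Amer. Math. Soc. 234 (2015).
\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004).
\bibitem{MN85} A. Matsumura and K. Nishihara, \emph{On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. 2 (1985).
\bibitem{MN86} A. Matsumura and K. Nishihara, \emph{Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. 3 (1986).
\bibitem{MW} A. Matsumura and Y. Wang, \emph{Asymptotic stability of viscous shock wave for a one-dimensional isentropic model of viscous gas with density dependent viscosity}, Methods Appl. Anal. 17 (2010).
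\bibitem{MY} Y. Mei and P. Yuan, \emph{Stability of large-amplitude viscous shock under periodic perturbation for 1-d viscoelasticity with non-convex constitutive relations}, arXiv:2507.21470.
\bibitem{SX} A. Szepessy and Z. Xin, \emph{Nonlinear stability of viscous shock waves}, Arch. Ration. Mech. Anal. 122 (1993).
\bibitem{VWZ} A. Vasseur, Y. Wang and J. Zhang, \emph{$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws}, arXiv:2509.02965.
\bibitem{VY} A. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. 14 (2016).
\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-d convex scalar viscous conservation laws}, arXiv:1902.09772.
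\bibitem{YY} Q. Yuan and Y. Yuan, \emph{Periodic perturbations of a composite wave of two viscous shocks for 1-D full compressible Navier--Stokes equations}, arXiv:2012.13934.
\bibitem{ZZ} L. Zhang and H. Zhao, \emph{Stability of viscous shock waves of the compressible Navier--Stokes system with large initial perturbations}, arXiv:2611.29329.
\end{thebibliography}

\end{document}
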